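# A short proof of Hellus's criterion for finiteness of associated primes of local cohomology

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Hellus proved that over a local Cohen–Macaulay ring $R$ all the modules $H^j_I(R)$ have finitely many associated primes as soon as this holds for the modules $H^2_{(x,y)}(R)$ and for the modules $H^3_{(x_1,x_2,y)}(R)$ with $x_1,x_2$ a regular sequence. We give a short proof by dimension shifting along a regular sequence which need not lie in $I$. The argument uses no spectral sequence, makes no reference to the height of $I$, and does not need $R$ to be local.

---

Let $I$ be an ideal of a noetherian ring $R$. The local cohomology modules $H^j_I(R)$ are seldom finitely generated, and one looks for weaker finiteness properties. A question of Huneke [4] leads to the following one:

$(*)$ $\quad\operatorname{Ass}_R(H^j_I(R))$ is finite for all ideals $I$ and all $j\ge 0$.

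Regular local rings containing a field satisfy $(*)$, by Huneke/Sharp [5] and Lyubeznik [9]. Katzman [7] found a local hypersurface which does not, and Ma [10] has recently found a ramified regular local ring which does not. For a Cohen–Macaulay ring, $(*)$ can be tested on two families of modules. This is the main result of Hellus ([3], Theorem 6), stated there for local rings:

**Theorem 2:**

A Cohen–Macaulay ring $R$ satisfies $(*)$ if and only if both of the following hold:

a) For all $x,y\in R$, the set $\operatorname{Ass}_R(H^2_{(x,y)}(R))$ is finite.

b) For all regular sequences $x_1,x_2\in R$ and all $y\in R$, the set $\operatorname{Ass}_R(H^3_{(x_1,x_2,y)}(R))$ is finite.

The main work is to pass from an arbitrary ideal to one generated by a regular sequence of length $j-1$ and one further element. In [3] this takes three reductions. The ideal is first enlarged until it has height $j-1$. Its components of larger height are then removed, using the finiteness theorem for the first nonvanishing local cohomology module. Finally it is compared with a complete intersection inside it. The first and third reductions use spectral sequences.

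Later work allows a shorter route. Lewis [8] proved the enlargement theorem for all noetherian rings. The other two reductions can be replaced by the isomorphism of Nagel/Schenzel [12] for filter regular sequences (see also [1]), for which Huong/Quy [6] gave an elementary proof. This is the shortest route we know from the literature. It still needs two separate theorems, one to raise the height of $I$ and one to compute local cohomology from a sequence inside the enlarged ideal.

We need neither theorem. The usual way to shift dimension is to invert an element $x\in I$, and this cannot produce a regular sequence longer than the height of $I$. But $x$ need not lie in $I$. It is enough that, once $x$ is inverted, $V(I)$ meets the support of the module in an open and closed subset. Over a Cohen–Macaulay ring, a nonzerodivisor with this property is available at every step. This is Lemma 1, and iterating it produces the regular sequence directly.

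Several ingredients are borrowed:

- Sorting minimal primes according to whether they contain $I$, and then applying the Mayer–Vietoris sequence, comes from the proofs of Theorem 3 and Corollary 2 of [3].
- Lemma 2 is the case of one element of the Nagel–Schenzel isomorphism, and also occurs within the proof of Theorem 4 of [3].
- Dimension shifting through localizations at elements of $I$ is the method of [6].
- The Mayer–Vietoris step for $j\ge4$ at the end is that of [3].

Our contribution is the shift by elements outside $I$ and the resulting proof of Theorem 1.

All rings are commutative and noetherian, and a regular sequence generates a proper ideal. Besides prime avoidance and Macaulay's unmixedness theorem, we use only the following textbook facts (see [2]). Here $\mathfrak a,\mathfrak b$ are ideals, $z$ is a ring element and $N$ is any module.

(F1) If every associated prime of $N$ contains $\mathfrak a$, then $N$ is $\mathfrak a$-torsion. If $N$ is $\mathfrak a$-torsion, then $H^i_{\mathfrak a}(N)=0$ for $i\ge1$.

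(F2) The map $N\to N_z$ has kernel $\Gamma_{(z)}(N)$ and cokernel $H^1_{(z)}(N)$. If $z\in\mathfrak a$, then $H^i_{\mathfrak a}(N_z)=0$ for all $i\geq 0$.

(F3) The Mayer–Vietoris sequence is exact:
$$\cdots\to H^i_{\mathfrak a+\mathfrak b}(N)\to H^i_{\mathfrak a}(N)\oplus H^i_{\mathfrak b}(N)\to H^i_{\mathfrak a\cap\mathfrak b}(N)\to H^{i+1}_{\mathfrak a+\mathfrak b}(N)\to\cdots$$

(F4) By the Čech complex, $H^i_{(x_1,\dots,x_t)}(R)=0$ for $i>t$, and
$$H^t_{(x_1,\dots,x_t)}(R)\cong\varinjlim_s R/(x_1^s,\dots,x_t^s),\qquad H^1_{(z)}\big(H^t_{(x_1,\dots,x_t)}(R)\big)\cong H^{t+1}_{(x_1,\dots,x_t,z)}(R).$$

We begin with the shift by a nonzerodivisor:

**Lemma 1:**

Let $I$ be an ideal of a ring $R$, let $P$ be a finite set of pairwise incomparable primes, and let $N$ be a module with $\operatorname{Ass}_R(N)\subseteq P$. Then there is an $x\in R$, lying in no member of $P$, such that
$$H^{i+1}_I(N)\cong H^i_I(H^1_{(x)}(N))\qquad\text{for all } i\ge1 .$$

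Proof:

Let $J$ be the intersection of the members of $P$ which do not contain $I$, with $J=R$ if there are none. By incomparability, each member of $P$ contains exactly one of $I$ and $J$. So $N$ is $(I\cap J)$-torsion, and by prime avoidance some $x\in I+J$ lies in no member of $P$. For $i\ge1$, the outer terms of
$$H^i_{I+J}(N_x)\to H^i_I(N_x)\oplus H^i_J(N_x)\to H^i_{I\cap J}(N_x)$$
vanish by (F2) and (F1), respectively. Hence $H^i_I(N_x)=0$ for $i\ge1$. As $x$ is a nonzerodivisor on $N$, the sequence
$$0\to N\to N_x\to H^1_{(x)}(N)\to0$$
is exact, and its connecting maps are the required isomorphisms. ∎

Lemma 1 lowers the degree as far as one. For the last step we take an element of $I$, which may be a zerodivisor:

**Lemma 2:**

Let $I$ be an ideal of a ring $R$ and $N$ a module with finitely many associated primes. Then $H^1_I(N)$ embeds in $H^1_{(y)}(N)$ for some $y\in I$.

Proof:

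Choose $y\in I$ outside those associated primes of $N$ which do not contain $I$, and put $T=\Gamma_{(y)}(N)$. Every associated prime of $T$ contains $y$, hence contains $I$. So $H^1_I(N)\cong H^1_I(N/T)$ by (F1). By (F2), the exact sequence
$$0\to N/T\to N_y\to H^1_{(y)}(N)\to0$$
gives $H^1_I(N/T)\cong\Gamma_I(H^1_{(y)}(N))\subseteq H^1_{(y)}(N)$. ∎

Applying Lemma 1 $j-1$ times and Lemma 2 once gives the reduction we want:

**Theorem 1:**

Let $R$ be a Cohen–Macaulay ring, $I$ an ideal and $j\ge1$, with $H^j_I(R)\ne0$. Then there are a regular sequence $x_1,\dots,x_{j-1}\in R$, an element $y\in R$ and an embedding
$$H^j_I(R)\hookrightarrow H^j_{(x_1,\dots,x_{j-1},y)}(R).$$

Proof:

Given a regular sequence $x_1,\dots,x_t$, write $N_t=H^t_{(x_1,\dots,x_t)}(R)$, so that $N_0=R$. Let $P_t$ be the finite set of primes minimal over $(x_1,\dots,x_t)$. The unmixedness theorem ([11], Theorem 17.6) says that in a Cohen–Macaulay ring an ideal of height $t$ generated by $t$ elements has no embedded primes. Thus
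$$\operatorname{Ass}_R\big(R/(x_1^s,\dots,x_t^s)\big)=P_t\qquad\text{for all } s\ge1. \tag{1}$$
Since primes are finitely generated, an associated prime of a direct limit is associated to one of its terms. So $\operatorname{Ass}_R(N_t)\subseteq P_t$ by (F4).

For $t=0,\dots,j-1$ we construct a regular sequence $x_1,\dots,x_t$ with
$$H^j_I(R)\cong H^{j-t}_I(N_t).\tag{2}$$
For $t=0$ there is nothing to do. Suppose (2) holds for some $t\le j-2$. Apply Lemma 1 to $N_t$ and $P_t$, and call the resulting element $x_{t+1}$. Taking $i=j-t-1$ and using (F4), we obtain (2) for $t+1$. By (1), $x_{t+1}$ is a nonzerodivisor modulo $(x_1,\dots,x_t)$. The ideal $(x_1,\dots,x_{t+1})$ is proper, because otherwise $N_{t+1}$, and with it $H^j_I(R)$, would vanish. So the longer sequence is again regular.

For $t=j-1$, Lemma 2 and (F4) give
$$H^j_I(R)\cong H^1_I(N_{j-1})\hookrightarrow H^1_{(y)}(N_{j-1})\cong H^j_{(x_1,\dots,x_{j-1},y)}(R).\qquad∎$$

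Hellus's criterion now follows:

**Theorem 2:**

A Cohen–Macaulay ring $R$ satisfies $(*)$ if and only if conditions a) and b) above hold.

Proof:

Conditions a) and b) are special cases of $(*)$. Conversely, assume them. We show by induction on $j$ that $\operatorname{Ass}_R(H^j_I(R))$ is finite for every $I$. For $j=0$ the module is an ideal of $R$. For $j\ge1$ we may assume that it is nonzero. By Theorem 1 we may then assume $I=(x_1,\dots,x_{j-1},y)$ with $x_1,\dots,x_{j-1}$ a regular sequence.

$j=1$: Every associated prime of $H^1_{(y)}(R)=\operatorname{coker}(R\to R_y)$ contains $y$, so it is associated to the submodule killed by $y$. That submodule is cyclic, generated by the class of $1/y$, and so has finitely many associated primes.

$j=2,3$: These cases are covered by a) and b).

$j\ge4$: Put $\mathfrak a=(x_1,x_2)$ and $\mathfrak b=(x_3,\dots,x_{j-1},y)$. Each is generated by at most $j-2$ elements, so its local cohomology vanishes in degrees $j-1$ and $j$. By (F3),
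$$H^j_I(R)\cong H^{j-1}_{\mathfrak a\cap\mathfrak b}(R),$$
and the induction hypothesis applies. ∎

This completes the proof. The two remarks below record what else the argument gives.

**Remark 1:**

The induction uses only embeddings and isomorphisms. It therefore shows that over a Cohen–Macaulay ring every nonzero $H^j_I(R)$ with $j\ge3$ is isomorphic to a submodule of a single module $H^3_{(x_1,x_2,y)}(R)$ with $x_1,x_2$ a regular sequence. In particular, b) alone controls all degrees $j\ge3$.

**Remark 2:**

Theorem 2 holds for every ring satisfying Serre's condition $(S_2)$, for example for every normal domain.

The Cohen–Macaulay hypothesis was used only for (1). For a regular sequence $x_1,\dots,x_t$ in any ring, a prime $\mathfrak p$ is associated to $R/(x_1^s,\dots,x_t^s)$ exactly when it contains $x_1,\dots,x_t$ and $\operatorname{depth}R_{\mathfrak p}=t$. Under $(S_2)$ this gives (1) for $t\le1$. For $t=2$ it shows that the left side of (1) does not depend on $s$. Hence $\operatorname{Ass}_R(N_2)$ is finite, which is all that Lemma 2 needs. So Theorem 1 holds for $j\le3$.

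For $j\ge4$, the proof of Theorem 2 needs only an embedding of $H^j_I(R)$ in some $H^j_{(y_1,\dots,y_j)}(R)$, with no condition on the $y_i$. Here, and only here, we quote the Nagel–Schenzel isomorphism ([6], Theorem 2.1 and Remark 2.3): in any noetherian ring there are $y_1,\dots,y_j\in I$ with $H^j_I(R)\cong\Gamma_I(H^j_{(y_1,\dots,y_j)}(R))$.

An extension of Hellus's theorem in another direction, to generalized Cohen–Macaulay modules, is to our recollection due to Asadollahi/Schenzel [1].
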